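# Stochastic approximation at the Berry–Esseen rate: Edgeworth expansions and an optimal estimator under parameter-dependent Markov noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove an Edgeworth expansion, uniform over convex sets, for averages of nonlinear stochastic approximation driven by parameter-dependent, geometrically ergodic Markov noise. It needs no Cramér condition and no Donsker–Varadhan condition. This answers a question of Borkar, Chen, Devraj, Kontoyiannis and Meyn. We then give deterministic step sizes and weights, independent of the problem, for which a single trajectory approaches the Polyak–Ruppert Gaussian limit at rate $n^{-1/2}$. No estimator has a better uniform rate. For nonlinear recursions or Markov noise the best known rate was $n^{-1/4}$, and classical averaging cannot do better in general.

## 1. Introduction

Consider the recursion in $\mathbb R^d$

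$$\theta_{k+1}=\theta_k+\alpha_k f(\theta_k,X_{k+1}),\qquad \mathbb P(X_{k+1}\in\cdot\mid\mathcal F_k)=P_{\theta_k}(X_k,\cdot),$$

where $\mathcal F_k$ is the history and $(\theta_0,X_0)$ is fixed. The kernel depends on the parameter, as it does in reinforcement learning.

Borkar, Chen, Devraj, Kontoyiannis and Meyn [1] proved a central limit theorem for the average of the iterates, with the Polyak–Ruppert covariance $\Sigma_*$ [2]. They assumed the Donsker–Varadhan drift condition (DV3), and showed that without it $\mathbb E|\theta_n|^2$ can diverge. They asked: *"Is there any hope for finer asymptotic statistics, such as an Edgeworth expansion or finite-$n$ bounds of Berry-Esséen type?"*

Let $d_c(\mu,\mu')=\sup_B|\mu(B)-\mu'(B)|$, the supremum being over convex Borel sets. The best previous rates of convergence to $N(0,\Sigma_*)$ are as follows.

| Recursion and noise | Rate | Source |
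|---|---|---|
| Linear, i.i.d. | $n^{-1/2}$ | Butyrin et al. [3] |
| Nonlinear gradient descent, i.i.d. | $n^{-1/4}$ | Shao and Zhang [4], Sheshukova et al. [5] |
| Linear, exogenous uniformly ergodic chain | $n^{-1/4}$, up to logarithms | Samsonov et al. [6] (projections), Wu et al. [7] (TD learning) |

The exponent $1/4$ is sharp for ordinary averaging with polynomial step sizes, by an example of Belomestny, Naumov and Samsonov [8]. For scalar linear Markov recursions with steps $k^{-\rho}$, Cai, Qin and Zhang [9] obtain $n^{-\rho/2}$ after subtracting the unknown bias and using a finite-sample variance. Kong and Srikant [10] give Wasserstein bounds for nonlinear recursions with exogenous Markov noise. Dippon [11] gave Edgeworth expansions for the scalar Robbins–Monro process with independent errors. We know of no Berry–Esseen bound for parameter-dependent Markov noise, and of no Edgeworth expansion for stochastic approximation with Markov noise.

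This paper treats nonlinear recursions with parameter-dependent noise, without (DV3). The new results are:

1. An Edgeworth expansion, valid even for lattice noise (Theorem 1).
2. A single-trajectory estimator at distance $O(n^{-1/2})$ from $N(0,\Sigma_*)$ (Theorem 2), with a matching lower bound for all estimators (Proposition 4).
3. The exact rate of classical averaging in every model, and a bound for the last iterate (Theorem 3).

We assume more local smoothness and more noise moments than several of the papers above. The dimension is fixed and constants are not made explicit.

The proof uses the Poisson equation method of Métivier and Priouret [12], iterated in the spirit of Talay and Tubaro [13]. It also uses a recursion for conditional cumulants of the kind studied in [14]. The bias cancellation is related to Richardson–Romberg extrapolation [15, 16, 17]. That method preserves $\Sigma_*$ by driving two runs with the same noise, which is not possible on one trajectory of parameter-dependent noise.

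## 2. Results

### Assumptions

The chain lives on a Polish space with a measurable function $V\ge1$. Let $\mathbb B_\delta$ be the space of measurable $g$ with norm $\sup|g|/V^\delta<\infty$. Call $g$ *tame* if $g\in\mathbb B_\delta$ for every $\delta>0$.

**(H1)** There are $\lambda_0<1$, $C$ and invariant laws $\pi_\theta$ such that $P_\theta V\le\lambda_0V+C$ and $\|P_\theta^j-\pi_\theta\|_{\mathbb B_1\to\mathbb B_1}\le C\lambda_0^j$ for all $\theta,j$.

**(H2)** For a tame $L\ge1$, we have $|f(0,x)|\le L(x)$, $|f(\theta,x)-f(\theta',x)|\le L(x)|\theta-\theta'|$ and
$$\|P_\theta(x,\cdot)-P_{\theta'}(x,\cdot)\|_{TV}\le L(x)\frac{|\theta-\theta'|}{1+|\theta|+|\theta'|}.$$

**(H3)** The mean field $\bar f(\theta)=\pi_\theta f(\theta,\cdot)$ is Lipschitz, and $\dot\vartheta=\bar f(\vartheta)$ has a globally exponentially stable equilibrium $\theta^*$.

**(H4)** On some neighbourhood of $\theta^*$, for every $\delta\in(0,\frac12]$, the maps $\theta\mapsto f(\theta,\cdot)$ and $\theta\mapsto P_\theta$ are $C^\infty$ in the norm and the operator norm of $\mathbb B_\delta$, respectively. The asymptotic covariance $\Sigma$ of $f(\theta^*,X_k)$ under $P_{\theta^*}$ is positive definite.

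Conditions (H1)–(H3) hold under the hypotheses of the central limit theorem in [1], where (DV3) forces $L=O(1+\log V)$. Condition (H4) is additional. Its smoothness part is automatic for linear recursions with exogenous noise. All four conditions hold in the example of [1] whose second moment diverges.

The matrix $A=\nabla\bar f(\theta^*)$ is Hurwitz by (H3). Put
$$G=-A^{-1},\qquad \Sigma_*=G\Sigma G^\top,\qquad \Gamma=\int_0^\infty e^{tA}\Sigma e^{tA^\top}dt,\qquad \psi(\theta,\cdot)=\sum_{j\ge1}(P_\theta^j-\pi_\theta)f(\theta,\cdot),$$
$$\upsilon=\pi_{\theta^*}\big[\nabla_\theta\psi(\theta^*,\cdot)f(\theta^*,\cdot)\big],\qquad \beta=G\big(\upsilon+\tfrac12\nabla^2\bar f(\theta^*)[\Gamma]\big).$$
Here $\nabla^2g[\Gamma]=\sum_{i,j}\Gamma_{ij}\partial_i\partial_jg$.

### Designs

Step sizes $(\alpha_k)_{k\le n}$ and weights $(w_k)_{k<n}$ are deterministic and may depend on $n$. Write
$$\tau_k=\sum_{j<k}\alpha_j,\qquad h_k=1/\alpha_k,\qquad \dot h_k=h_{k+1}-h_k,$$
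$$W=\sum_{k<n}w_k,\qquad \hat\theta_n=\frac1W\sum_{k<n}w_k\theta_k,\qquad Z_n=\sqrt n(\hat\theta_n-\theta^*).$$
The design is *admissible* if there are constants $C,\varepsilon_0>0$ such that, for large $n$, there are indices $a_0\le b\le n/2$ with:

- **(D1)** $1/n\le\alpha_k\le C$, $|w_k|\le C$ and $W\ge n/C$. Also $w_k=0$ for $k<b$, and $w_k=1$ for $k\ge n/2$.
- **(D2)** $\alpha_k\le n^{-\varepsilon_0}$ and $|\dot h_k|\le n^{-\varepsilon_0}$ for $k\ge a_0$.
- **(D3)** $\tau_b\ge n^{\varepsilon_0}(1+\tau_{a_0})$.

For example, take $\alpha_k=\gamma(k+1)^{-\rho}$ with $0<\rho<1$, and equal weights after a burn-in $n^\varepsilon\le b\le n/2$. This is admissible with $a_0=\lfloor\sqrt b\rfloor$.

Moments of $Z_n$ may diverge. We therefore fix a bounded measurable map $\Pi$ that equals the identity near $\theta^*$, such as projection onto a large ball. Let $\mu_n,\Sigma_n,\kappa_{3,n},\kappa_{4,n}$ be the first four cumulants of $\sqrt n(\Pi\hat\theta_n-\theta^*)$. We view $\kappa_{r,n}(t)$ as a homogeneous polynomial of degree $r$. The recursion itself is never projected.

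Theorems 1–3 assume (H1)–(H4).

**Theorem 1 (Edgeworth expansion).** *For an admissible design and large $n$, the matrices $\Sigma_n$ and $\Sigma_n^{-1}$ are bounded, $\kappa_{3,n}=O(n^{-1/2})$ and $\kappa_{4,n}=O(n^{-1})$. Let $\mathcal E_n$ be the signed measure with Fourier transform*
$$e^{it\cdot\mu_n-t^\top\Sigma_nt/2}\Big(1-\tfrac i6\kappa_{3,n}(t)+\tfrac1{24}\kappa_{4,n}(t)-\tfrac1{72}\kappa_{3,n}(t)^2\Big).$$
*Then, for every $\varepsilon>0$,*
$$d_c(Z_n,\mathcal E_n)=O(\alpha_nn^{-1/2+\varepsilon}).$$
*In particular, $d_c(Z_n,N(\mu_n,\Sigma_n))=O(n^{-1/2})$.*

For $\alpha_n\asymp n^{-\rho}$ with $\rho>1/2$, the error is $o(1/n)$. For sums of i.i.d. lattice variables such an expansion is false. It holds here because the last observations enter the average with small, unequal weights, which smooth the law.

**Theorem 2 (an estimator with the optimal rate).** *Fix any $\gamma>0$ and let $m=\lceil\sqrt n\rceil$. Take*
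$$\alpha_k=\gamma\big(n^{1/3}+\min\{k-2m,\,n-k\}_+\big)^{-3/4},\qquad w_k=\begin{cases}0,&k<m,\\-\nu,&m\le k<2m,\\1,&2m\le k<n,\end{cases}$$
*where $\nu$ is defined by $\sum_kw_k\alpha_k=0$. Then*
$$d_c\big(\sqrt n(\hat\theta_n-\theta^*),\,N(0,\Sigma_*)\big)=O(n^{-1/2}).$$
*Moreover, $\Pi\hat\theta_n$ has bias $O(1/n)$ and covariance $\Sigma_*/n+O(n^{-3/2})$.*

The estimator needs the horizon $n$, uses $O(d)$ memory, and requires no knowledge of the model. The negative block of weights cancels the bias. The step size rises again towards the end, which reduces the excess covariance of order $1/(n\alpha_n)$.

**Theorem 3 (classical step sizes).** *Let $\alpha_k=\gamma(k+1)^{-\rho}$.*

*(a) If $\frac12<\rho<1$ and $w_k=1_{k\ge b}$, with $n^\varepsilon\le b\le\sqrt n$ for some $\varepsilon>0$, then*
$$\mu_n=(1+o(1))\frac{\gamma\beta}{1-\rho}n^{1/2-\rho}+O\Big(\frac{\log n}{\sqrt n}\Big),\qquad \Sigma_n=\Sigma_*+\frac{G\Gamma G^\top+o(1)}{n\alpha_n},$$
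$$d_c(Z_n,N(0,\Sigma_*))\asymp|\beta|n^{1/2-\rho}+n^{\rho-1}.$$

*(b) If $0<\rho<1$, then $d_c\big(\alpha_n^{-1/2}(\theta_n-\theta^*),N(0,\Gamma)\big)=O(n^{-\rho/2+\varepsilon}+n^{\rho-1})$ for every $\varepsilon>0$.*

Thus the $n^{-1/4}$ barrier occurs in every model with $\beta\ne0$. The constants in (a) agree with those found in the special cases [3, 8, 9].

**Proposition 4 (limitations).**

*(a) Let $f(\theta,x)=x-\theta$, with $X_k$ i.i.d. exponential of mean $\theta^*$, so that $\Sigma_*=(\theta^*)^2$. Every sequence of estimators $\tilde\theta_n$ based on $X_1,\dots,X_n$, even a randomized one, satisfies*
$$\liminf_n\ \sqrt n\sup_{1\le\theta^*\le2}d_c\big(\sqrt n(\tilde\theta_n-\theta^*),N(0,\Sigma_*)\big)>0.$$

*(b) The burn-in cannot be omitted. There is a model satisfying (H1)–(H4), with classical step sizes, in which $n^{-1/2}\sum_{k<n}(\theta_k-\theta^*)$ is at distance at least $n^{-o(1)}$ from $N(0,\Sigma_*)$.*

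## 3. Localization

Take $\theta^*=0$, and choose coordinates in which $\langle A\theta,\theta\rangle\le-4\lambda|\theta|^2$ with $\lambda>0$. Throughout, $n$ is large. Constants do not depend on $n$, on time indices, or on the unit vector $e$ used below.

A quantity is *negligible* if it is $O(n^{-K})$ for every $K$. An event holds *with overwhelming probability* (w.o.p.) if its complement has negligible probability. A random variable is $O_*(\epsilon)$ if each of its $L^p$ norms is $O(\epsilon)$. By Markov's inequality, polynomially many variables that are uniformly $O_*(1)$ are all at most $n^\varepsilon$ w.o.p., for any $\varepsilon>0$.

By (H1), $\sup_k\mathbb EV(X_k)<\infty$, so tame functions of $X_k$ are $O_*(1)$. By Hölder's inequality, $R_\theta^j:=P_\theta^j-\pi_\theta$ satisfies
$$\|R^j_\theta\|_{\mathbb B_\delta\to\mathbb B_\delta}\le C\lambda_0^{\delta j},\qquad j\ge0,\quad 0<\delta\le1.\tag{1}$$
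Let $a$ be the first index with $\tau_a\ge\tau_b/2$.

**Lemma 5.** *For some $c>0$, $\max_{a\le k\le n}|\theta_k|\le n^{-c}$ w.o.p.*

*Proof.* Let $g(\theta,x)$ be either $L(x)$ or $f(\theta,x)/(1+|\theta|)$. Put $\Delta=\min\{1,|\theta-\theta'|/(1+|\theta|)\}$. Then $|g|\le L$ and $|g(\theta,\cdot)-g(\theta',\cdot)|\le2L\Delta$.

By (H2) and Cauchy–Schwarz, $P_\theta-P_{\theta'}$ has norm $O(\Delta^{1/2})$ from $\mathbb B_\delta$ to $\mathbb B_{2\delta}$, for $\delta\le1/2$. The operators $\mathcal Z_\theta=(I-R_\theta^1)^{-1}$ are uniformly bounded on each $\mathbb B_\delta$ by (1). The identities
$$\pi_\theta-\pi_{\theta'}=\pi_\theta(P_\theta-P_{\theta'})\mathcal Z_{\theta'},\qquad \mathcal Z_\theta-\mathcal Z_{\theta'}=\mathcal Z_\theta(R_\theta^1-R_{\theta'}^1)\mathcal Z_{\theta'}$$
show that $\hat g(\theta,\cdot)=(\mathcal Z_\theta-I)g(\theta,\cdot)$ satisfies, for every $\delta>0$,
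$$|\hat g|\le C_\delta V^\delta,\qquad |\hat g(\theta,\cdot)-\hat g(\theta',\cdot)|\le C_\delta V^\delta\Delta^{1/2}.$$
Since $P_\theta(g+\hat g)=\hat g+\pi_\theta g$, the variable $g(\theta_k,X_{k+1})-\pi_{\theta_k}g(\theta_k,\cdot)$ is the sum of three terms:

- an $O_*(1)$ martingale difference;
- the difference $\hat g(\theta_k,X_k)-\hat g(\theta_{k+1},X_{k+1})$;
- a remainder $O_*(\alpha_k^{1/2})$.

Choose $T$ so that the mean flow satisfies $|\vartheta_t|\le|\vartheta_0|/4$ for $t\ge T$. Let $a_0\le i<j\le n$ with $\tau_j-\tau_i\le T+1$. Burkholder's inequality, summation by parts and (D2) give
$$\sum_{k=i}^{j-1}\alpha_k\big(g(\theta_k,X_{k+1})-\pi_{\theta_k}g(\theta_k,\cdot)\big)=O_*(n^{-\varepsilon_0/2}).$$
So w.o.p. all these sums are at most $n^{-\varepsilon_0/4}$ in norm. We work on this event.

The choice $g=L$ shows that $\sum_{k=i}^{j-1}\alpha_kL(X_{k+1})\le C$. Hence the supremum and the total variation of $1+|\theta_k|$ on $[i,j]$ are at most $C(1+|\theta_i|)$. The other choice of $g$ and summation by parts then give
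$$\Big|\sum_{k=i}^{j-1}\alpha_k\big(f(\theta_k,X_{k+1})-\bar f(\theta_k)\big)\Big|\le Cn^{-\varepsilon_0/4}(1+|\theta_i|).$$
By Gronwall's inequality, a bound of the same form holds for $|\theta_j-\vartheta_{\tau_j-\tau_i}|$, where $\vartheta_0=\theta_i$. Thus $|\theta_j|\le C|\theta_i|+Cn^{-\varepsilon_0/4}$. If $\tau_j-\tau_i\ge T$, then $|\theta_j|\le|\theta_i|/2+Cn^{-\varepsilon_0/4}$.

Finally, w.o.p.,
$$\log(1+|\theta_{a_0}|)\le C+\sum_{k<a_0}\alpha_kL(X_{k+1})\le C+n^{\varepsilon_0/2}\tau_{a_0}=o(\tau_b).$$
At least $c\tau_b\ge cn^{\varepsilon_0}$ halving blocks fit between $a_0$ and $a$. Iterating over consecutive blocks proves the lemma. ∎

**The localized model.** Let $\chi(\theta)=\theta\chi_0(\theta/r_0)$, where $\chi_0$ is a smooth, compactly supported cutoff equal to one on the unit ball and $r_0>0$ is small. Replace
$$P_\theta\ \text{ by }\ P_{\chi(\theta)},\qquad f(\theta,x)\ \text{ by }\ f(\chi(\theta),x)+A(\theta-\chi(\theta)).$$
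Start the new chain at time $a$ from $(\theta_a1_{|\theta_a|\le r_0},X_a)$. By Lemma 5, it can be coupled to agree with the original chain on $[a,n]$ w.o.p.

Until the end of Section 8, the notation refers to this localized chain. Its mean field has bounded derivatives of every positive order. Also $\|\nabla\bar f-A\|\le Cr_0$, with $C$ independent of $r_0$. For small $r_0$ and $k\ge a$, therefore,
$$\|I+\alpha_k\nabla\bar f(\theta)\|\le1-2\lambda\alpha_k\quad\text{for all }\theta.\tag{2}$$
The function $f(\theta,x)-A\theta$ is bounded by a tame function of $x$. Minkowski's inequality and (2) at $\theta=0$ give $\theta_k=O_*(1)$.

The localized $Z_n$ is thus $O_*(\sqrt n)$. It agrees w.o.p. with both the original $Z_n$ and its truncation by $\Pi$. Its cumulants differ negligibly from $\mu_n,\Sigma_n,\kappa_{3,n},\kappa_{4,n}$. It therefore suffices to prove Theorems 1–3 for the localized chain, without $\Pi$.

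## 4. Poisson's equation for the joint chain

Write $\xi_k=(\theta_k,X_k)$ and
$$T_kF(\theta,x)=\int P_\theta(x,dy)F(\theta+\alpha_kf(\theta,y),y),\qquad \bar F(\theta)=\pi_\theta F(\theta,\cdot).$$

A family of functions $F(\theta,x,y)$, smooth in $\theta$, is $\mathcal O(\epsilon)$ if for every $j\ge0$ there is $p$ such that, for every $\delta>0$,
$$|\nabla_\theta^jF(\theta,x,y)|\le C_{j,\delta}\,\epsilon\,(1+|\theta|)^p\big(V(x)V(y)\big)^\delta$$
uniformly over the family. Such a function, evaluated at $(\theta_k,X_k,X_{k+1})$, is $O_*(\epsilon)$.

These bounds multiply under products. They are preserved by differentiation, and by substituting $\theta+tf(\theta,y)+t'\bar f(\theta)$ for $\theta$ with $|t|,|t'|\le1$. Taylor's formula with integral remainder may therefore be used with $\mathcal O$ error terms.

The map $\theta\mapsto\pi_\theta$ is smooth, since $\pi_\theta=\pi_{\theta'}(I-P_\theta+\pi_{\theta'})^{-1}$ near $\theta'$. By Leibniz's rule, integration against $P_\theta$ or $\pi_\theta$ preserves $\mathcal O$ bounds. For $j\ge1$ we have $R_\theta^j=(R_\theta^1)^j$, so by (1) its $i$-th derivative has norm at most $C_{i,\delta}j^i\lambda_0^{\delta j}$ on $\mathbb B_\delta$. In particular $\psi=\mathcal O(1)$.

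The asymptotic covariance of $f(\theta,X_k)$ under $P_\theta$ is
$$\Sigma(\theta)=\iint\pi_\theta(dx)P_\theta(x,dy)\,\zeta\zeta^\top,\qquad \zeta=(f+\psi)(\theta,y)-P_\theta(f+\psi)(\theta,x).$$
By continuity, $\Sigma(\theta)\succeq\Sigma/2$ for all $\theta$ if $r_0$ is small. At $\theta=0$ the formula reads $\Sigma=\pi_0(ff^\top+f\psi^\top+\psi f^\top)$.

Define the Euler flow by $\varphi_{k,k}=\mathrm{id}$ and $\varphi_{k,j+1}=(\mathrm{id}+\alpha_j\bar f)\circ\varphi_{k,j}$. Then $\varphi_{k,j}(0)=0$ and
$$\|\nabla^i\varphi_{k,j}\|\le C_ie^{-2\lambda(\tau_j-\tau_k)},\qquad i\ge1.\tag{3}$$
For $i=1$ this is (2), with $C_1=1$. A higher derivative obeys the same linear recursion, with a forcing term made of $\alpha_j$ times products of at least two lower derivatives. By induction the forcing is $O(\alpha_je^{-4\lambda(\tau_j-\tau_k)})$, which gives (3).

An *envelope* is a positive sequence with $|\log(\omega_{k+1}/\omega_k)|\le(\lambda+o(1))\alpha_k$, uniformly in $k$. By (D2), $\alpha_k^{\pm1}\omega_k$ is then an envelope too. It follows that
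$$\sum_{j=k}^n\omega_je^{-2\lambda(\tau_j-\tau_k)}\le C\omega_kh_k.\tag{4}$$
Envelopes vary more slowly than any fixed exponential. So if $F_k=\mathcal O(\omega_k)$, then
$$R_\theta^jF_{k+i}=\mathcal O\big(\omega_k(1+j)^{-3}\big),\qquad 0\le i\le j+1.\tag{5}$$

Fix a window $[l,n]$ with $l\ge a$, and an envelope $\omega\le1$. Consider functions $F_k(\theta,x)$ for $l\le k<n$, and $u_k(\theta)$ for $l\le k\le n$, satisfying
$$F_k-\bar F_k=\mathcal O(\omega_k),\qquad u_k=\mathcal O(\omega_kh_k),\qquad u_k=\bar F_k-\bar F_k(0)+u_{k+1}\circ\varphi_{k,k+1}.\tag{6}$$
By (3) and (4), any $F_k=\mathcal O(\omega_k)$ satisfies (6) with
$$u_k=\sum_{j=k}^{n-1}\big(\bar F_j\circ\varphi_{k,j}-\bar F_j(0)\big).\tag{7}$$

**Lemma 6.** *Assume (6).*

*(i) There are $v_k=\mathcal O(\omega_k)$, with $v_n=0$, and $F'_k=\mathcal O(\alpha_k\omega_k)$ such that*
$$F_k+T_k(u_{k+1}+v_{k+1})-(u_k+v_k)=\bar F_k(0)+F_k'.$$

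*(ii) For each $N\ge1$ there are functions $U_k=\mathcal O(\omega_kh_k)$, with $U_n=u_n$, and constants $c_k$ such that*
$$F_k+T_kU_{k+1}-U_k=c_k+\mathcal O(n^{-N}\omega_k),\qquad c_k=\bar F_k(0)+\bar F'_k(0)+O(\alpha_k^2\omega_k).$$
*With $q_k=\alpha_k\nabla u_{k+1}$, we have, up to an additive function of $\theta$ alone,*
$$U_{k+1}(\theta+\alpha_kf(\theta,y),y)=q_k(\theta)f(\theta,y)+v_{k+1}(\theta,y)+\mathcal O(\alpha_k\omega_k).\tag{8}$$

*Proof.* Put
$$H_k=F_k-\bar F_k+\int P_\theta(x,dy)\big[u_{k+1}(\theta+\alpha_kf(\theta,y))-u_{k+1}(\theta+\alpha_k\bar f(\theta))\big].$$
Taylor's formula gives
$$H_k=F_k-\bar F_k+q_kR_\theta^1f+\mathcal O(\alpha_k\omega_k).\tag{9}$$
Thus $H_k=\mathcal O(\omega_k)$ and $\bar H_k=\mathcal O(\alpha_k\omega_k)$. Set $v_k=\sum_{j=k}^{n-1}R_\theta^{j-k}H_j$, which is $\mathcal O(\omega_k)$ by (5). It satisfies $v_k=H_k-\bar H_k+P_\theta v_{k+1}$. Hence (i) holds with
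$$F_k'=\bar H_k+(T_k-P_\theta)v_{k+1}=\mathcal O(\alpha_k\omega_k).\tag{10}$$

Now apply (i) to $F'$, with the envelope $\alpha_k\omega_k$ and the choice (7). Repeat finitely many times and add the resulting identities. Each round gains a factor $\alpha_k\le n^{-\varepsilon_0}$. This gives the equation in (ii), with
$$U_k=u_k+v_k+u_k'+\mathcal O(\alpha_k\omega_k),$$
where $u'_k=\mathcal O(\omega_k)$ depends only on $\theta$. Taylor's formula gives (8). ∎

## 5. An approximate exponential martingale

Consider a statistic $S=\sum_{k=l}^n\tilde w_k\,e\cdot\theta_k$, with $e$ a unit vector. Suppose that, for an envelope $\omega\le1$, a number $w^*\ge1$ that may depend on $n$, and some $c>0$,
$$u_k:=\sum_{j=k}^n\tilde w_j\,e\cdot\varphi_{k,j}=\mathcal O(\omega_kh_k),\qquad |\tilde w_k|\le w^*\omega_k\ \ (k<n),\qquad M:=\sum_{k=l}^{n-1}\omega_k\ge n^c.\tag{11}$$
Put $q_k=\alpha_k\nabla u_{k+1}$ and $\Lambda u=\frac12\nabla^2u(0)[\Sigma]+\nabla u(0)\upsilon$. Unmarked sums below run over $l\le k<n$.

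**Proposition 7.** *Assume (11).*

*(a) Suppose that $l=a$, $w^*=O(1)$, and $\omega_a$ is negligible. Then every cumulant $\kappa_r(S)$ is $O(M)$, and*
$$\mathbb ES=\sum\alpha_k^2\Lambda u_{k+1}+O\Big(1+\sum\alpha_k^2\omega_k\Big),\tag{12}$$
$$\operatorname{Var}S=\sum q_k(0)\Sigma q_k(0)^\top+O\Big(1+\sum\alpha_k\omega_k\Big).\tag{13}$$
*For every $K$ and $C$ there is $R\ge4$ such that*
$$\mathbb Ee^{isS}=\exp\Big(\sum_{r=1}^R\frac{(is)^r}{r!}\kappa_r(S)\Big)+O(n^{-K}),\qquad |s|\le CM^{-2/5}.\tag{14}$$

*(b) Suppose that $\omega\equiv1$, that $w^*\sum\alpha_k\le n^{-c}M$, and that $\inf_\theta|q_k(\theta)|\ge c$ for at least $cM$ indices $k$. Then $\mathbb E\big|\mathbb E[e^{isS}\mid\mathcal F_l]\big|$ is negligible, uniformly for $M^{-2/5}\le|s|\le4M^{-2/5}$.*

*Proof.* Given $K$, we choose $R$ large, and then $N$ large.

**Step 1: approximate conditional cumulants.** Define polynomials $\mathsf p_r$ by the formal identity
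$$\exp\Big(\sum_{r\ge1}z^rD_r\Big)=1+\sum_{r\ge1}z^r\big(D_r+\mathsf p_r(D_1,\dots,D_{r-1})\big).$$
They have no constant term, and $\mathsf p_1=0$, $\mathsf p_2=D_1^2/2$.

For $r\le R$ we construct adapted processes $Y_{r,k}$, with $Y_{1,n}=S$ and $Y_{r,n}=0$ for $r\ge2$. Their increments $D_{r,k}=Y_{r,k+1}-Y_{r,k}$ will be $\mathcal O(\omega_k)$ functions of $(\theta_k,X_k,X_{k+1})$ satisfying
$$\mathbb E\big[D_{r,k}+\mathsf p_r(D_{1,k},\dots,D_{r-1,k})\mid\mathcal F_k\big]=O_*(n^{-N}).\tag{15}$$

For $r=1$, apply Lemma 6 to $F_{1,k}=\tilde w_k\,e\cdot\theta$ and the $u_k$ of (11). Set
$$Y_{1,k}=\sum_{j=l}^{k-1}F_{1,j}(\theta_j)+U_{1,k}(\xi_k)+\sum_{j=k}^{n-1}c_{1,j}.$$
For $r\ge2$, define $F_{r,k}(\xi_k)=\mathbb E[\mathsf p_r(D_{1,k},\dots,D_{r-1,k})\mid\mathcal F_k]$. By induction $F_{r,k}=\mathcal O(\omega_k)$. Apply Lemma 6 with (7), and set
$$Y_{r,k}=U_{r,k}(\xi_k)+\sum_{j=k}^{n-1}c_{r,j}.$$
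Lemma 6(ii) gives (15), and shows that the conditional mean of $D_{r,k}$ is $\mathcal O(\omega_k)$. Its centred part is $\mathcal O(\omega_k)$ by (8). This completes the construction.

For $r\ge2$, summing (15) gives
$$Y_{r,k}=\mathbb E\Big[\sum_{j=k}^{n-1}F_{r,j}(\xi_j)\,\Big|\,\mathcal F_k\Big]+O_*(n^{1-N})=O_*(M).\tag{16}$$

**Step 2: the characteristic function.** Let $|s|\le CM^{-2/5}$ and $\Psi_k=\sum_{r\le R}(is)^rY_{r,k}$. Let $\Omega_k\in\mathcal F_k$ be the event on which

- $Y_{2,j}\ge-1$ and $|Y_{r,j}|\le M^{11/10}$ for $2\le r\le R$ and $l\le j\le k$;
- $|D_{r,j}|\le M^{1/10}$ for $1\le r\le R$ and $l\le j<k$.

These events decrease. By (16) and $F_{2,j}\ge0$, the event $\Omega_n$ holds w.o.p. On $\Omega_k$,
$$\operatorname{Re}\Psi_k\le-s^2Y_{2,k}+O(M^{-1/10})\le o(1).\tag{17}$$

On $\Omega_{k+1}$, the function $z\mapsto\exp(\sum_rz^rD_{r,k})$ is bounded for $|z|\le M^{-1/10}$. Cauchy's estimate gives
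$$e^{\Psi_{k+1}-\Psi_k}=\Xi_k+O(M^{-3(R+1)/10}),\qquad \Xi_k=1+\sum_{r\le R}(is)^r(D_{r,k}+\mathsf p_r).$$
Consequently,
$$\mathbb E[1_{\Omega_{k+1}}e^{\Psi_{k+1}}\mid\mathcal F_k]-1_{\Omega_k}e^{\Psi_k}=1_{\Omega_k}e^{\Psi_k}\Big(\mathbb E[\Xi_k-1-\Xi_k1_{\Omega_{k+1}^c}\mid\mathcal F_k]+O(M^{-3(R+1)/10})\Big).$$
The right side has $L^1$ norm $O(n^{-K-1})$, by (15), (17) and Cauchy–Schwarz. Summing over $k$ and using $\Psi_n=isS$, we obtain
$$\mathbb E\big|\mathbb E[e^{isS}\mid\mathcal F_l]-1_{\Omega_l}e^{\Psi_l}\big|=O(n^{-K}).\tag{18}$$

**Step 3: the leading terms.** Here $v_k$ is the corrector for $r=1$. Differentiating the recursion in (6) and using (D2) gives $q_k-q_{k-1}=\mathcal O(w^*\alpha_k\omega_k)$. Put $\epsilon_k=\omega_k(w^*\alpha_k+(n-k)^{-2})$. By (9) and (5),
$$v_{k+1}=\sum_{j=1}^{n-k-1}q_{k+j}R_\theta^jf+\mathcal O(\alpha_k\omega_k)=q_k\psi+\mathcal O(\epsilon_k).\tag{19}$$
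Now (8) gives $D_{1,k}=q_k\zeta+\mathcal O(\epsilon_k)$, and hence
$$2\bar F_{2,k}(\theta)=q_k(\theta)\Sigma(\theta)q_k(\theta)^\top+\mathcal O(\epsilon_k).\tag{20}$$
Taylor's formula in (10), together with (19), gives at $\theta=0$
$$\bar F'_{1,k}(0)=\alpha_k^2\,\pi_0\Big[\tfrac12\nabla^2u_{k+1}[f,f]+\nabla^2u_{k+1}[\psi,f]+\nabla u_{k+1}(\nabla\psi)f\Big]+O(\alpha_k\epsilon_k).$$
By the formula for $\Sigma$ in Section 4, this means that
$$c_{1,k}=\alpha_k^2\Lambda u_{k+1}+O(\alpha_k\epsilon_k).\tag{21}$$

**Step 4: proof of (a).** Let $\mathsf m_{r,k}$ be the coefficient of $z^r$ in $\exp(\sum_iz^iY_{i,k})$. Then $\mathsf m_{r,n}=S^r/r!$, and for $r\le R$,
$$\mathsf m_{r,k+1}-\mathsf m_{r,k}=\sum_{i=1}^r\mathsf m_{r-i,k}(D_{i,k}+\mathsf p_i).$$
All $Y_{i,k}$ are $O_*(n)$, so (15) gives $\mathbb ES^r/r!=\mathbb E\mathsf m_{r,a}+O(n^{R+1-N})$.

Also $Y_{r,a}=\sum_kc_{r,k}+O_*(\omega_ah_a)$, and $\omega_ah_a$ is negligible. Cumulants are polynomials in moments, so
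$$\kappa_r(S)=r!\sum_kc_{r,k}+O(n^{2R+1-N}).$$
This is $O(M)$. Formulas (12) and (13) follow from (21) and (20). Formula (14) follows from (18), because the exponential is Lipschitz on $\{\operatorname{Re}z\le1\}$.

**Step 5: proof of (b).** Sum the identity of Lemma 6(i) for $F_2$ along the chain. With (16) and (20), this gives
$$2Y_{2,l}=\sum_k\big(q_k\Sigma(\cdot)q_k^\top\big)(\varphi_{l,k}(\theta_l))+O_*\Big(1+w^*\sum\alpha_k\Big).$$
Hence $Y_{2,l}\ge c'M$ w.o.p. By (17), $|e^{\Psi_l}|\le C\exp(-c'M^{1/5})$ w.o.p. Now apply (18), with $K$ arbitrary. ∎

## 6. Proof of Theorem 1

Take $S=\sum_{k<n}w_k\,e\cdot\theta_k$, $l=a$ and $\omega_k=e^{-\lambda(\tau_b-\tau_k)_+}$. By (3), (4) and (D3), Proposition 7(a) applies with $M\asymp n$. Thus the cumulant of $Z_n$ of order $r\ge2$ is $O(n^{1-r/2})$.

**Nondegeneracy.** We claim that
$$|q_k(\theta)|\ge c\min\{1,(n-k-1)\alpha_n\}\qquad\text{for }k\ge n/2\text{ and all }\theta.\tag{22}$$
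Put $J_j=\nabla\varphi_{k+1,j}(\theta)$, $Q=\alpha_k\sum_{j=k+1}^{n-1}J_j$ and $t=\tau_n-\tau_{k+1}$. Then $q_k=e^\top Q$, and
$$J_n-I=\sum_{j=k+1}^{n-1}\alpha_j\nabla\bar f(\varphi_{k+1,j}(\theta))J_j.$$
By (D2), $|\alpha_k/\alpha_j-1|\le o(1)e^{\lambda(\tau_j-\tau_k)}$. With (2), this gives
$$\|J_n-I-AQ\|\le C(r_0+o(1))\min\{1,t\},$$
where $C$ is independent of $r_0$.

The least singular value of $J_n-I$ is at least $1-e^{-2\lambda t}$. For small $r_0$, that of $Q$ is therefore at least $c\min\{1,t\}$. Finally, $h_j\le h_n+n-j$ gives $t\ge p/(h_n+p)$, where $p=n-k-1$. This proves (22). By (13), it also proves $\Sigma_n\succeq cI$.

**Large frequencies.** Fix a small $\varepsilon>0$ and a large constant $C_1$. We claim that
$$\mathbb Ee^{isS}\ \text{ is negligible for }\ C_1n^{-2/5}\le|s|\le n^{-\varepsilon}h_n.\tag{23}$$
Put $\eta(m)=\min\{1,m\alpha_n\}$. Let $m$ be the least integer with $|s|\eta(m)m^{2/5}\ge1$, and write $\eta=\eta(m)$. Then
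$$n^{5\varepsilon/7}\le m\le n/2,\qquad m^{-2/5}\le|s|\eta\le4m^{-2/5}.$$

We check the hypotheses of Proposition 7(b) for $S'=\eta^{-1}\sum_{k=n-m}^{n-1}e\cdot\theta_k$, with $\omega\equiv1$, $M=m$ and $w^*=1/\eta$. If $\eta<1$, then $h_k\ge h_n/2$ on this window, by (D2). Whether or not $\eta<1$, the functions $u_k$ associated with $S'$ are therefore
$$\mathcal O(\eta^{-1}\min\{m,h_k\})=\mathcal O(h_k),$$
and $w^*\sum\alpha_k\le\max\{2,mn^{-\varepsilon_0}\}$. By (22), the required lower bound on $q_k$ holds on the first third of the window.

Since $S-\eta S'$ is $\mathcal F_{n-m}$-measurable,
$$|\mathbb Ee^{isS}|\le\mathbb E\big|\mathbb E[e^{is\eta S'}\mid\mathcal F_{n-m}]\big|.$$
Proposition 7(b) now proves (23).

**Inversion.** For $|t|\le Cn^{1/10}$, expand the exponential in (14). Here the terms of order at least three in the exponent total $O(n^{-1/5})$. For larger $|t|$, use (23). For every $K$, this gives
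$$|\mathbb Ee^{it\cdot Z_n}-\widehat{\mathcal E}_n(t)|\le C_K\big(n^{-3/2}e^{-c|t|^2}+n^{-K}\big),\qquad |t|\le t_n:=cn^{1/2-\varepsilon}h_n.$$

Convolve both measures with $N(0,\sigma^2I)$, where $\sigma=n^\varepsilon/t_n$. Frequencies above $t_n$ then contribute negligibly. By Fourier inversion, the two densities differ uniformly by $O(n^{-3/2})$.

All central moments of $Z_n$ are bounded. So both convolved measures have negligible variation outside the ball of radius $n^{\varepsilon/d}$ about $\mu_n$. Their total variation distance is therefore $O(n^{-3/2+\varepsilon})$.

The smoothing kernel has negligible mass outside radius $\delta=n^\varepsilon\sigma$. For a convex set $B$, apply the total variation bound to its outer and inner parallel sets $B^{\pm\delta}$. We obtain
$$|\mathbb P(Z_n\in B)-\mathcal E_n(B)|\le|\mathcal E_n|(B^{2\delta}\setminus B^{-2\delta})+O(n^{-3/2+\varepsilon}).$$
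The measure $|\mathcal E_n|$ is at most a constant times $N(\mu_n,2\Sigma_n)$. The standard Gaussian measure of the $\delta$-neighbourhood of the boundary of a convex set is at most $C_d\delta$ [18, §3]. Since $\alpha_n\ge1/n$, the right side is $O(\alpha_nn^{-1/2+3\varepsilon})$.

As $\varepsilon$ is arbitrary, this proves the expansion. The Gaussian approximation follows because $\alpha_n\le n^{-\varepsilon_0}$ and the correction terms have total variation $O(n^{-1/2})$. ∎

## 7. The mean and the covariance

In this section and the next, unmarked sums run over $a\le k<n$, omitting undefined terms. Define
$$Q_k=\alpha_k\sum_{j=k+1}^{n-1}w_j\prod_{i=k+1}^{j-1}(I+\alpha_iA),\qquad E_k=Q_k-G.$$

**Proposition 8.** *For every admissible design,*
$$\frac W{\sqrt n}\mu_n=\beta\sum w_k\alpha_k+O\Big(1+\Big|\sum w_k\alpha_k\dot h_k\Big|+\sum\big(\alpha_k^2+\alpha_k\dot h_k^2+|\dot h_{k+1}-\dot h_k|\big)\Big),\tag{24}$$
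$$\frac{W^2}n\Sigma_n=(2W-n+a)\Sigma_*+\sum E_k\Sigma E_k^\top+O\Big(1+\sum\alpha_k\Big),\tag{25}$$
$$\sum\|E_k\|^2\le C\Big(h_n+\sum\big((w_k-1)^2+\dot h_k^2\big)\Big).\tag{26}$$

*Proof of (24).* Consider the polynomials of degree at most two that vanish at $0$. Let $\mathcal L$ send such a polynomial $u$ to the second-order Taylor polynomial of $\nabla u\,\bar f$. This operator is block triangular, and its eigenvalues are eigenvalues of $A$ or sums of two of them. It is therefore invertible.

Let $\mathsf e(\theta)=e\cdot\theta$, and let $\mathsf j_k$ be the second-order Taylor polynomial of $u_k$. Then $\mathsf j_k=O(h_k)$, $\mathsf j_n=0$, and $\mathsf j_a$ is negligible. By (6),
$$\mathsf j_k=w_k\mathsf e+\mathsf j_{k+1}+\alpha_k\mathcal L\mathsf j_{k+1}+O(\alpha_k).$$
Multiplying by a bounded sequence $t_k$ and summing by parts gives
$$-\mathcal L\sum t_k\alpha_k\mathsf j_{k+1}=\mathsf e\sum t_kw_k+\sum(t_k-t_{k+1})\mathsf j_{k+1}+O\Big(1+\sum|t_k|\alpha_k\Big).\tag{27}$$

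First take $t_k=\alpha_{k+1}\dot h_k$. Then
$$h_{k+1}|t_k-t_{k+1}|\le|\dot h_k-\dot h_{k+1}|+C\alpha_{k+1}\dot h_{k+1}^2.$$
Hence $\sum\alpha_k\alpha_{k+1}\dot h_k\mathsf j_{k+1}$ is bounded by the error term in (24).

Next take $t_k=\alpha_k$. The second sum on the right of (27) is exactly the sum just bounded. By (12), it remains to show that $u=-\mathcal L^{-1}\mathsf e$ satisfies $\Lambda u=e\cdot\beta$.

We have $\nabla u(0)=e^\top G$, and the Hessian $H$ of $u$ solves $HA+A^\top H=-e^\top G\nabla^2\bar f(0)$. Since $\Sigma=-A\Gamma-\Gamma A^\top$, we get $\operatorname{tr}(H\Sigma)=e^\top G\nabla^2\bar f(0)[\Gamma]$. Thus $\Lambda u=e\cdot\beta$.

*Proof of (25).* We have $q_k(0)=e^\top Q_k$ and $\nabla u_k(0)-\nabla u_{k+1}(0)=e^\top(w_kI+Q_kA)$. Summing shows that $\sum Q_k=WG$, up to a negligible error. Substituting $Q_k=G+E_k$ in (13) gives (25).

*Proof of (26).* The definition of $Q_k$ gives
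$$h_{k-1}E_{k-1}=h_kE_k(I+\alpha_kA)+g_k,\qquad E_{n-1}=-G,\tag{28}$$
where $g_k=(w_k-1)I+\dot h_{k-1}G$. Put $y_k=\|E_k\|$. By (2) and (D2),
$$y_{k-1}\le(1-\lambda\alpha_k)y_k+2\alpha_k\|g_k\|.$$
Convexity of the square gives $y_{k-1}^2\le(1-\lambda\alpha_k)y_k^2+C\alpha_k\|g_k\|^2$. Equivalently,
$$\lambda y_k^2\le h_ky_k^2-h_{k-1}y_{k-1}^2-\dot h_{k-1}y_{k-1}^2+C\|g_k\|^2.$$
Sum over $a<k<n$, and absorb the terms containing $\dot h_{k-1}=o(1)$. The result is
$$\sum y_k^2\le C\Big(h_ny_{n-1}^2+\sum\|g_k\|^2\Big).\tag{29}$$
This proves (26). The bound (29) holds for (28) with any terminal value and any forcing. ∎

## 8. Proofs of Theorems 2 and 3

We use one elementary fact. For $(\mu,\Sigma')$ near $(0,\Sigma_*)$,
$$d_c\big(N(\mu,\Sigma'),N(0,\Sigma_*)\big)\asymp|\mu|+\|\Sigma'-\Sigma_*\|.\tag{30}$$
The upper bound follows by differentiating the density in its parameters. The lower bound follows by testing half-spaces. The same holds with $\Gamma$ in place of $\Sigma_*$.

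**Proof of Theorem 2.** Put $p_k=n^{1/3}+\min\{k-2m,n-k\}_+$. Then $\alpha_k=\gamma p_k^{-3/4}$ and $|\dot h_k|\le Cp_k^{-1/4}\le Cn^{-1/12}$. Also $\dot h_k=0$ for $k<2m$, and $\dot h_k$ is monotone on each of a bounded number of intervals. Summing powers gives
$$\sum_{k<n}\alpha_k=O(n^{1/4}),\qquad \sum\dot h_k^2=O(\sqrt n),\qquad \sum\big(\alpha_k^2+\alpha_k\dot h_k^2+|\dot h_{k+1}-\dot h_k|\big)=O(1).$$
Since $m\alpha_0\asymp n^{1/4}$, we have $\nu=O(1)$. Therefore $W=n+O(\sqrt n)$ and $\sum(w_k-1)^2=O(\sqrt n)$. The design is admissible with $a_0=0$, $b=m$ and $\varepsilon_0=1/13$.

The leading term of (24) vanishes by the choice of $\nu$. Because $h_n=h_{2m}$,
$$\sum w_k\alpha_k\dot h_k=\sum_{k=2m}^{n-1}\Big(\log\frac{h_{k+1}}{h_k}+O(\alpha_k^2)\Big)=O(1).$$
Thus $\mu_n=O(n^{-1/2})$.

Since $a\le m$ and $h_n=O(n^{1/4})$, formulas (25) and (26) give $\Sigma_n=\Sigma_*+O(n^{-1/2})$. These are the two moment assertions. Theorem 1 and (30) give the distance bound. ∎

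**Proof of Theorem 3(a).** Here $\alpha_k\dot h_k=O(1/k)$, so the error term in (24) is $O(\log n)$. This gives the formula for $\mu_n$.

Split the solution of (28) into a part with zero terminal value and a part with zero forcing. By (29), the first part has sum of squared norms $O(\sqrt n+n^{2\rho-1})=o(h_n)$. The second part is
$$E^0_k=-\frac{h_{n-1}}{h_k}\,G\prod_{i=k+1}^{n-1}(I+\alpha_iA).$$
It is $O(e^{-\lambda(\tau_n-\tau_k)})$. It equals $-Ge^{(\tau_n-\tau_k)A}+o(1)$ when $\tau_n-\tau_k$ is bounded. Convergence of Riemann sums gives
$$\alpha_n\sum E_k^0\Sigma(E_k^0)^\top\to G\Gamma G^\top.$$
The cross terms are $o(h_n)$ by Cauchy–Schwarz. Now (25) gives the formula for $\Sigma_n$.

Since $G\Gamma G^\top\ne0$ and $n^{-1/2}\log n=o(n^{\rho-1})$, Theorem 1 and (30) give the exact rate. ∎

**Proof of Theorem 3(b).** Localize with $b=\lfloor n/2\rfloor$, so that $a\asymp n$. Apply Proposition 7(a) to $S=h_n\,e\cdot\theta_n$, with $\omega_k=e^{-\lambda(\tau_n-\tau_k)}$ and $w^*=1$. Here $M\asymp h_n$.

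The mean of $S$ is $O(1)$, and all its cumulants are $O(h_n)$. By (13), its variance is $h_ne^\top\Gamma_ne+O(1)$, where $\Gamma_a=0$ and
$$\Gamma_{k+1}=\frac{h_{k+1}}{h_k}\big[(I+\alpha_kA)\Gamma_k(I+\alpha_kA)^\top+\alpha_k\Sigma\big].$$
The Lyapunov equation for $\Gamma$ gives
$$\|\Gamma_{k+1}-\Gamma\|\le(1-2\lambda\alpha_k)\|\Gamma_k-\Gamma\|+C\alpha_k(\alpha_k+|\dot h_k|).$$
Hence $\Gamma_n=\Gamma+O(n^{-\rho}+n^{\rho-1})$.

For $C_1h_n^{-2/5}\le|s|\le n^{-\varepsilon}$, take the terminal window of length $\lceil|s|^{-5/2}\rceil$, with $\omega\equiv1$. If $C_1$ is large, this length is a small multiple of $h_n$. Then $q_k=\alpha_kh_ne^\top\nabla\varphi_{k+1,n}$ has norm at least $1/2$ throughout the window. By Proposition 7(b), $\mathbb Ee^{isS}$ is negligible.

The inversion argument of Section 6 now applies to $\sqrt{h_n}\,\theta_n$, with $h_n$ as the sample size and frequency cutoff $n^{-\varepsilon}\sqrt{h_n}$. It bounds the distance to the Gaussian law with the same mean and covariance by $O(n^{3\varepsilon}h_n^{-1/2})$. Apply (30). ∎

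## 9. Proof of Proposition 4

**(a)** Put $\epsilon=n^{-1/2}$. Let $\mathbb P_0$ and $\mathbb P_1$ correspond to $\theta^*=1$ and $\theta^*=1+\epsilon$. Suppose that both distances are $o(\epsilon)$ along a subsequence. With $\Phi$ the normal distribution function, the event $B=\{\tilde\theta_n\le1+\epsilon\}$ then satisfies
$$\mathbb P_0(B)=\Phi(1)+o(\epsilon),\qquad \mathbb P_1(B)=\tfrac12+o(\epsilon).$$
For the sample mean $\bar X$, the classical expansion for non-lattice sums [19, XVI.4] gives, uniformly in $y$,
$$\mathbb P_0(\bar X\le1+y\epsilon)=\Phi(y)+\tfrac\epsilon3(1-y^2)\Phi'(y)+o(\epsilon).$$
Choose $y$ so that this probability equals $\mathbb P_0(B)$. Then $y=1+o(\epsilon)$.

The likelihood ratio is increasing in $\bar X$. By the Neyman–Pearson lemma and scaling,
$$\mathbb P_1(B)\ge\mathbb P_1(\bar X\le1+y\epsilon)=\mathbb P_0\Big(\bar X\le1+\frac{y-1}{1+\epsilon}\,\epsilon\Big)=\tfrac12+\tfrac\epsilon3\Phi'(0)+o(\epsilon).$$
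This is a contradiction.

**(b)** We use the queueing model of [1]. Let $Q_k$ be a reflected nearest-neighbour walk on the nonnegative integers, started at $0$, with upward probability $p<1/2$ and stationary mean $\eta$. Let $z_k$ be independent standard normal variables, independent of $Q$. Set $\theta_0=0$ and
$$\theta_{k+1}=\theta_k+\alpha_k\big((Q_{k+1}-\eta-1)\theta_k+z_{k+1}\big),\qquad \alpha_k=\gamma(k+1)^{-\rho},$$
with $0<\rho<1$ and $\gamma=1/(\eta+1)$. Conditions (H1)–(H4) hold with $V(q,z)=e^{cq}+e^{|z|}$ for small $c>0$, and $\theta^*=0$.

Each multiplier $1+\alpha_k(Q_{k+1}-\eta-1)$ is at least $\alpha_kQ_{k+1}\ge0$. The event $\{Q_k=k\text{ for all }k\le m\}$ has probability $p^m$. On this event, the coefficient of $z_1$ in $\sum_{k<n}\theta_k$ is at least $\gamma^m(m!)^{1-\rho}$. This exceeds $n$ for some $m=o(\log n)$.

Given $Q$, the sum is a centred Gaussian variable. Hence
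$$\mathbb P\Big(\Big|n^{-1/2}\sum_{k<n}\theta_k\Big|\ge\sqrt n\Big)\ge p^m/4=n^{-o(1)}.$$
The same tail has negligible probability under $N(0,\Sigma_*)$. ∎
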